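# The large-N limit of O(N) Langevin dynamics, uniformly in time and volume, up to the critical temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye and Zhu proved that the Langevin dynamics of the spin O(N) model converges to a mean-field SDE on bounded time intervals. We prove this convergence uniformly in time and in the volume, at the optimal rate, for every inverse temperature $\kappa$ below the critical value $\kappa_c$ of the spherical model. In dimensions one and two this covers all temperatures. The threshold is sharp: for translation-invariant data on $\mathbb Z^d$, uniform-in-time convergence holds if and only if $\kappa\le\kappa_c$. For $\kappa<\kappa_c$ and large $N$ we also prove a log-Sobolev inequality that is uniform in $N$ and in the volume, and we identify the limit of the spectral gap.

## 1. Introduction

### 1.1 Setting

Let $\Lambda=\Lambda_L$ be the torus $(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$, or $\mathbb Z^d$ if $L=\infty$. Fix $\kappa>0$ and put
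$$J_{xy}=2\kappa\mathbf 1_{x\sim y},\qquad a=4d\kappa,\qquad p_t=e^{t(J-a)}.$$
Thus $p_t$ is a random-walk kernel. On $\mathbb R^N$, $N\ge2$, write $\langle v,w\rangle=v\cdot w/N$ and $\|v\|^2=\langle v,v\rangle$. We write $\|\cdot\|_2$ for the $L^2(\mathbb P)$ norm and $|\cdot|_\infty$ for the entrywise supremum norm of a matrix.

Let $\mathcal C$ be the set of positive semidefinite $\Lambda\times\Lambda$ matrices with unit diagonal. Define
$$\lambda_x(C)=\tfrac12+\sum_yJ_{xy}C_{xy},\qquad H(C)=\operatorname{diag}\lambda(C)-J,\qquad G(C)=I-H(C)C-CH(C).$$

The Langevin dynamics of [YZ], for spins with $\|\Phi_x\|=1$, is
$$d\Phi_x=\Big[-(H(Q_t)\Phi)_x+\frac{\Phi_x}{2N}\Big]dt+dW_x-\Phi_x\langle\Phi_x,dW_x\rangle,\qquad Q_t(x,y)=\langle\Phi_x(t),\Phi_y(t)\rangle. \tag{1}$$
The $W_x$ are independent standard Brownian motions in $\mathbb R^N$. Equation (1) has a unique strong solution [YZ, Propositions 3.1 and 4.1]. For $L<\infty$ it is reversible for the O(N) measure $\mu_{L,N}\propto e^{V}$, where $V=\sum_{x,y}J_{xy}\Phi_x\cdot\Phi_y$.

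The mean-field SDE of [YZ], for a real-valued field, is
$$d\Psi=-H\big(\mathbb E[\Psi\Psi^{\top}]\big)\Psi\,dt+dW. \tag{2}$$
We consider solutions whose second moments are bounded in $x$, locally uniformly in time. Their second-moment matrix solves $\dot C=G(C)$. We write $C_t=S_tC_0$ for this flow, which is global on $\mathcal C$ (Section 2.1).

Let $\kappa_c=\frac14(-\Delta_{\mathbb Z^d})^{-1}(0,0)$, which is infinite for $d\le2$. On $\mathbb Z^d$ we have $\int_0^\infty p_{2t}(0,0)\,dt=\kappa_c/\kappa$. Define $m_L\in(0,\frac12]$ by
$$\int_0^\infty e^{-2m_Lt}\,p_{2t}(0,0)\,dt=1 .$$
This has a solution unless $L=\infty$ and $\kappa\ge\kappa_c$; in that case put $m_\infty=0$.

The one-dimensional kernel on $\mathbb Z$ decreases with distance, so by periodization $p_t(0,0)$ decreases in $L$. Hence $m_L\downarrow m_\infty$. When $m_L>0$, put
$$C_*=\tfrac12(a+m_L-J)^{-1}\in\mathcal C,\qquad \gamma=\mathcal N(0,C_*).$$
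Then $\lambda_x(C_*)=a+m_L$, $C_*^{-1}=2H(C_*)$ and $G(C_*)=0$. The measure $\gamma$ is the massive free field of [YZ].

### 1.2 Previous results

**Dynamics.** Ye and Zhu [YZ, Theorems 1.1 and 1.2] prove convergence of (1) to (2) on $[0,T]$. Assuming eighth moments, the mean-square error is bounded by the initial error plus $1/N$, up to a constant depending on $T$. For $\kappa<1/(32d)$ they prove uniqueness of the stationary law of (2), and an $N^{-1/2}$ Wasserstein rate in equilibrium [YZ, Theorems 1.6 and 1.8]. I know of no uniform-in-time result for (1). The general theorem of Arnese and Lacker [AL] assumes displacement monotonicity.

**Equilibrium.** Kupiainen [K] proved volume-uniform $1/N$ expansions for $\kappa<\kappa_c$. Aru and Korzhenkova [AK] identified the limit $N\to\infty$ followed by $L\to\infty$. Jiang, Hou and Li [JHL] proved volume-uniform Gaussian approximations for $\kappa\ge\kappa_c$. In $d=2$, exponential decay of the two-point function is now known for all $N\ge3$ [O, DHY]. These results are static.

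**Relaxation.** In our normalization, a volume-uniform log-Sobolev inequality is known for $\kappa<1/(16d)$ [BB], and more generally for $\kappa<(4^{1/3}-1)/(8d)$ [AKV]. Leake and Li [LL] prove a spectral gap for heat-bath dynamics for $\kappa<1/(8d)$. These results hold for every $N\ge2$, but all three thresholds are below $\kappa_c$. For $d=1$ and fixed $N$, all temperatures are covered by [Z].

### 1.3 New results

By *data* we mean a matrix $C_0\in\mathcal C$ and random $\varphi,\psi\in(\mathbb R^N)^\Lambda$, jointly independent of $W$, with $\|\varphi_x\|=1$. Let $\Phi$ solve (1) from $\varphi$. Let the $\mathbb R^N$-valued field $\Psi$ solve
$$d\Psi=-H(C_t)\Psi\,dt+dW,\qquad\Psi(0)=\psi,$$
with the same noise. If each component $\psi^i$ has second-moment matrix $C_0$, then each $\Psi^i$ solves (2). The initial error is
$$\varepsilon^2=\sup_x\mathbb E\|\varphi_x-\psi_x\|^2+\sup_{x,y}\mathbb E|\langle\psi_x,\psi_y\rangle-C_0(x,y)|^2 .$$

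We use the hypothesis
$$0<\rho<m\le m_L. \tag{M}$$
Unless stated otherwise, the constants $K,c,N_0$ depend only on $d,\kappa,m,\rho$. **If $\kappa<\kappa_c$, the choice $m=m_\infty$ covers all $L\le\infty$ with the same constants.** On a fixed torus, the choice $m=m_L$ covers every $\kappa>0$.

**Theorem 1 (uniform propagation of chaos).** Assume (M). For all data, all $N\ge2$, $t\ge0$ and $x,y\in\Lambda$,
$$\mathbb E\sup_{t\le s\le t+1}\|\Phi_x(s)-\Psi_x(s)\|^2+\mathbb E|Q_t(x,y)-C_t(x,y)|^2\le K\Big(e^{-2\rho t}\varepsilon^2+\frac1N\Big).$$

In the setting of [YZ, Theorem 1.2], the $\psi^i$ are i.i.d. with unit second moments and the pairs $(\varphi^i,\psi^i)$ are exchangeable. Theorem 1 then gives, for all $t\ge0$,
$$\sup_x\mathbb E|\Phi^i_x(t)-\Psi^i_x(t)|^2\le Ke^{-2\rho t}\sup_x\mathbb E|\varphi_x^i-\psi_x^i|^2+\frac KN\sup_x\mathbb E|\psi^i_x|^4 .$$
So the time horizon is removed, the initial error is forgotten, and four moments suffice. On $\mathbb Z^d$, [YZ] use a weighted sum over sites where we use a supremum. The two are equivalent for translation-invariant laws.

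The order $1/N$ is optimal. Indeed $\|\Phi_x-\Psi_x\|\ge|\|\Psi_x\|-1|$, and $N\|\Psi_x\|^2$ has law $\chi^2_N$ when the $\psi^i$ are i.i.d. centred Gaussian fields.

**Corollary 2.** Assume (M).

(a) Two solutions of (2) with the same noise and unit second moments satisfy $\mathbb E|\Psi_x(t)-\Psi'_x(t)|^2\le Ke^{-2mt}$. The measure $\gamma$ is the only stationary law of (2) with bounded second moments.

(b) Let $\mu$ be an invariant measure of (1) that is exchangeable in the components, and let $\mu^{(k)}$ be the law of $k$ components. For the squared distance $\sum_{i\le k}\sum_x\omega_x|v^i_x-\tilde v^i_x|^2$, where $\omega_x\ge0$ and $\sum\omega_x=1$, we have $W_2^2(\mu^{(k)},\gamma^{\otimes k})\le Kk/N$.

(c) Let the law of $\varphi$ be O(N)-invariant, and put $\beta=|\mathbb EQ_0-C_0|_\infty+\sup_{x,y}\mathbb E|Q_0(x,y)-C_0(x,y)|^2$. For finite $B\subset\Lambda$, $k\le N$ and $t\ge1$,
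$$d_{TV}\Big(\mathrm{Law}\big(\Phi^i_x(t)\big)_{x\in B,\,i\le k},\ \mathcal N(0,C_t|_B)^{\otimes k}\Big)\le K_{|B|}\,k\Big(\beta e^{-ct}+\frac1N\Big).$$

The order $k/N$ in (c) is optimal already for a single spin [DF].

For the next theorem let $\Lambda=\mathbb Z^d$. Call a sequence of data, indexed by $N$, *admissible* if $\varepsilon\to0$, each $\psi^i$ has second-moment matrix $C_0$, and both $C_0$ and the law of $\varphi$ are translation invariant.

**Theorem 3 (the threshold is sharp).**

(a) For every $\kappa>0$, all admissible data and all $x,y$, we have $\sup_{t\ge0}\mathbb E|Q_t(x,y)-C_t(x,y)|^2\to0$ as $N\to\infty$.

(b) The convergence $\sup_{t\ge0}\sup_x\mathbb E\|\Phi_x(t)-\Psi_x(t)\|^2\to0$ holds for all admissible data if and only if $\kappa\le\kappa_c$. For $\kappa>\kappa_c$ there are admissible, jointly exchangeable data with
$$\liminf_{N\to\infty}\ \sup_{t\ge0}\big|\mathbb E\Phi_0^1(t)-\mathbb E\Psi_0^1(t)\big|\ge\sqrt{1-\kappa_c/\kappa}.$$

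**Theorem 4 (relaxation at finite N).** Under (M) there is $N_0$ such that (a) and (b) hold for $N\ge N_0$.

(a) Two solutions of (1) with the same noise and deterministic initial values satisfy
$$\mathbb E\|\Phi_x(t)-\Phi_x'(t)\|^2\le Ke^{-2\rho t}\sum_yp_t(x,y)\|\varphi_y-\varphi_y'\|^2 .$$
In particular, (1) has a unique invariant measure, also on $\mathbb Z^d$.

(b) For $L<\infty$, the spectral gap of (1) satisfies $\mathrm{gap}(L,N)\ge\rho$, and every smooth $f$ satisfies
$$\mathrm{Ent}_{\mu_{L,N}}(f^2)\le K\int|\nabla f|^2\,d\mu_{L,N}.$$

(c) For every $\kappa>0$, $\ \lim_{N\to\infty}\inf_{L<\infty}\mathrm{gap}(L,N)=m_\infty$. This limit is positive exactly when $\kappa<\kappa_c$.

We do not optimize $K$ or $N_0$ as $\kappa\uparrow\kappa_c$. At $\kappa=\kappa_c$ on $\mathbb Z^d$ we treat only translation-invariant data.

**Method.** The main step is Proposition 7. From any initial condition, and at every site, $\lambda_x(C_t)$ becomes at least $a+m$, up to an error that is integrable in time. It follows from a dimension-free entropy inequality on $\mathcal C$ (Lemma 5), combined with finite speed of propagation in the manner of Stroock and Zegarliński [SZ]. The view of a constrained Langevin equation as an entropy gradient flow appears, for other constraints, in [CLP].

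## 2. The covariance flow

### 2.1 Basic properties

The map $G$ is a continuous quadratic polynomial on bounded symmetric arrays, so $\dot C=G(C)$ is locally well posed. Since
$$G(C)_{xx}=2\lambda_x(C)(1-C_{xx}), \tag{3}$$
the unit diagonal is preserved. Let $U_{t,s}$ solve $\partial_tU_{t,s}=-H(C_t)U_{t,s}$ with $U_{s,s}=I$. Then
$$C_t=U_{t,0}C_0U_{t,0}^\top+\int_0^tU_{t,s}U_{t,s}^\top\,ds. \tag{4}$$
So $C_t\in\mathcal C$. Its entries are bounded by $1$, and the solution is global.

On $\mathcal C$ we have $|\lambda_x-\frac12|\le a$, so $\|H\|_{\ell^2\to\ell^2}\le b:=2a+\frac12$. Keeping only $s\in[t-1,t]$ in (4) gives
$$C_t\succeq e^{-2b}I\qquad(t\ge1). \tag{5}$$
For $C,C'\in\mathcal C$ and $E=C-C'$,
$$|G(C)_{xy}-G(C')_{xy}|\le(1+2a)|E_{xy}|+\sum_zJ_{xz}(|E_{zy}|+|E_{xz}|)+\sum_zJ_{yz}(|E_{xz}|+|E_{yz}|). \tag{6}$$
The coefficients on the right sum to $K_0:=1+6a$.

We also use the following comparison principle, which follows from $p_t\ge0$. If $u$ is bounded on bounded time intervals and $\dot u\le(J-a)u-\alpha(t)u+f$ entrywise, with $\alpha$ scalar, then
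$$u(t)\le e^{-\int_0^t\alpha}\,p_tu(0)+\int_0^te^{-\int_s^t\alpha}\,p_{t-s}f(s)\,ds. \tag{7}$$

### 2.2 Entropy decay

Let $L<\infty$ and $n=L^d$. For positive definite $C\in\mathcal C$ put
$$F(C)=\operatorname{tr}(C_*^{-1}C)-n-\log\det(C_*^{-1}C).$$
This function is convex and nonnegative, and $F(C_*)=0$.

**Lemma 5.** For every $\kappa>0$, $C_0\in\mathcal C$ and $t\ge1$:

(a) $F(C_t)\le4bn\,e^{-2m_L(t-1)}$.

(b) $F(C_t)\le Kn\,t^{-1/(d+1)}$, with $K=K(d,\kappa)$.

(c) $\sum_x|C_t(x,x+z)-C_*(x,x+z)|^2\le|z|_1^2F(C_t)/\kappa$ for all $z\in\mathbb Z^d$.

*Proof.* Write $C=C_t$, $R=H(C)-\frac12C^{-1}$ and $\mathcal I=\operatorname{tr}(RCR)$. Then $G(C)=-(RC+CR)$.

The gradient $C_*^{-1}-C^{-1}$ of $F$ differs from $2R$ by the diagonal matrix $2H(C_*)-2H(C)$. Therefore
$$\operatorname{tr}\big((C_*^{-1}-C^{-1})X\big)=2\operatorname{tr}(RX)\quad\text{whenever $X$ has zero diagonal}. \tag{8}$$
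Taking $X=G(C)$ gives $\dot F=-4\mathcal I$.

(a) Let $E=C-C_*$ and $\widetilde F=\operatorname{tr}((C_*^{-1}-C^{-1})E)$. By convexity $F\le\widetilde F$. Since $C_*^{-1}\succeq2m_LI$,
$$\widetilde F=\operatorname{tr}(C_*^{-1}EC^{-1}E)\ge2m_L\operatorname{tr}(EC^{-1}E).$$
By (8) and the Cauchy–Schwarz inequality,
$$\widetilde F^2=4\big(\operatorname{tr}(RC^{1/2}\,C^{-1/2}E)\big)^2\le4\mathcal I\operatorname{tr}(EC^{-1}E)\le2\mathcal I\widetilde F/m_L .$$
Hence $F\le2\mathcal I/m_L$, and so $\dot F\le-2m_LF$.

At time $1$ we have $\operatorname{tr}(C_*^{-1}C_1)\le2bn$. Also $\log\det C_*\le0$ by Hadamard's inequality, and $-\log\det C_1\le2bn$ by (5). Thus $F(C_1)\le4bn$.

(b) Fix an integer $\ell\ge1$. Partition the torus into boxes of side at most $2\ell$, cutting at most a fraction $1/\ell$ of the edges. If $L\le2\ell$, make no cut. Let $C'\in\mathcal C$ be the block-diagonal part of $C_*$ for this partition.

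Fischer's inequality gives $\det C'\ge\det C_*$. Hence $F(C')\le2\operatorname{tr}(J(C_*-C'))\le2an/\ell$. Moreover $|C'|_{HS}^2\le(2\ell)^dn$.

We have $\operatorname{tr}(RC)=-\frac12\operatorname{tr}G(C)=0$, and $|R|_{HS}^2\le e^{2b}\mathcal I$ by (5). Convexity and (8) give
$$F(C)-F(C')\le2\operatorname{tr}(R(C-C'))=-2\operatorname{tr}(RC')\le2e^b\sqrt{\mathcal I\,(2\ell)^dn}.$$
So $f=F/n\le4b$ satisfies
$$f\le2a/\ell+e^b\sqrt{-(2\ell)^d\dot f}.$$
When $f>0$, choose $\ell=\lceil4a/f\rceil\le4(a+b)/f$. This gives $\dot f\le-cf^{d+2}$, and (b) follows.

(c) Let $A=C_*^{-1/2}CC_*^{-1/2}$ and let $g$ be a standard Gaussian vector. Then $X=C_*^{1/2}A^{1/2}g$ and $Y=C_*^{1/2}g$ have covariances $C$ and $C_*$. Put $Z=X-Y$. Using $C_*^{-1}\succeq2(a-J)$ and $(\sqrt s-1)^2\le s-1-\log s$, we get
$$4\kappa\sum_{\text{edges }xy}\mathbb E(Z_x-Z_y)^2\le\mathbb E\,Z^\top C_*^{-1}Z=\operatorname{tr}\big((A^{1/2}-I)^2\big)\le F(C).$$
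Both covariances have unit diagonal, so
$$|C(x,y)-C_*(x,y)|=\tfrac12\big|\|X_x-X_y\|_2^2-\|Y_x-Y_y\|_2^2\big|\le2\|Z_x-Z_y\|_2 .$$
Write $Z_{x+z}-Z_x$ as a sum of $|z|_1$ nearest-neighbour increments, apply Cauchy–Schwarz, and sum over $x$. ∎

### 2.3 A pointwise bound

**Lemma 6.** Let $B\subset\Lambda_L$ be a cube of side $\ell$, with $3\le\ell<L\le\infty$, and identify $B$ with $\Lambda_\ell$. Let $C'_t$ be the flow on $\Lambda_\ell$ started from $C_0|_B$. If $x$ and $y$ are at distance greater than $j$ from $\Lambda_L\setminus B$, then
$$|C_t(x,y)-C'_t(x,y)|\le2(K_0t)^j/j!\,.$$

*Proof.* Let $e_j(t)$ be the maximum of the left side over such pairs. Then $e_0\le2$. For $j\ge1$, the sites in question have the same neighbours in both graphs. So (6) gives $e_j(t)\le K_0\int_0^te_{j-1}(s)\,ds$. Iterate. ∎

**Proposition 7.** Let $0<m\le m_L$ and $L\le\infty$. There is $K=K(d,\kappa,m)$ such that, for all $C_0\in\mathcal C$, $x\in\Lambda$ and $t\ge0$,
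$$\lambda_x(S_tC_0)\ge a+m-\theta(t),\qquad\theta(t):=K(1+t)^{d/2}e^{-mt}.$$

*Proof.* For $t\le1$ use $\lambda_x\ge\frac12-a$. For $t\ge1$ put $j=\lceil e^2K_0t\rceil$ and $\ell=2j+3$.

On a torus of side $\ell'\le\min(L,\ell)$ we have $m_{\ell'}\ge m$. By Lemma 5(a) and (c), every solution on such a torus satisfies
$$|\lambda_x(C_t)-a-m_{\ell'}|\le a\sqrt{F(C_t)/\kappa}\le K\ell^{d/2}e^{-mt}.$$
This proves the claim if $L\le\ell$.

If $L>\ell$, apply this bound on $\Lambda_\ell$, and apply Lemma 6 to the cube of side $\ell$ centred at $x$. The additional error in $\lambda_x$ is at most $2a(eK_0t/j)^j\le2ae^{-t}$. ∎

Put $\Theta=\int_0^\infty\theta(t)\,dt$. The off-diagonal entries of $-H$ are nonnegative, so $U_{t,s}$ has nonnegative entries. By (7),
$$0\le U_{t,s}\le e^{\Theta-m(t-s)}p_{t-s}\quad\text{entrywise}. \tag{9}$$

## 3. Proof of Theorem 1

### 3.1 The Gram matrix on bounded intervals

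For $x\ne y$, Itô's formula gives
$$dQ_{xy}=\big[G(Q)_{xy}+Q_{xy}/N\big]dt+dM_{xy},\qquad d[M_{xy}]=\tfrac2N(1-Q_{xy}^2)\,dt. \tag{10}$$
On the diagonal, $Q_{xx}=1$ and $G(Q)_{xx}=0$.

Let $\eta(t)=\sup_{x,y}\|Q_t(x,y)-C_t(x,y)\|_2$. By (6),
$$\eta(t)\le\eta(0)+t/N+\sqrt{2t/N}+K_0\int_0^t\eta(s)\,ds .$$
Apply Gronwall's inequality conditionally on the past at time $s$, with the flow restarted from $Q_s$. For every $\kappa$ and $L$ we obtain
$$\|Q_{s+t}(x,y)-(S_tQ_s)(x,y)\|_2\le2e^{(K_0+1)t}N^{-1/2}. \tag{11}$$

Now assume (M), fix $T>0$, and define
$$\xi_x(t)=\big(a+m-\theta(t\wedge T)-\lambda_x(Q_t)\big)_+ .$$
Proposition 7 holds for every initial matrix, in particular for $Q_{(t-T)_+}$. With (11), this gives for all $t\ge0$
$$0\le\xi_x(t)\le2a,\qquad\|\xi_x(t)\|_2\le2ae^{(K_0+1)T}N^{-1/2}. \tag{12}$$

### 3.2 The coupling estimate

We may assume $\varepsilon<\infty$. Put
$$D=\Phi-\Psi,\qquad u_x=\|D_x\|^2,\qquad\bar u=\sup_x\mathbb Eu_x,$$
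$$\widehat C(x,y)=\langle\Psi_x,\Psi_y\rangle,\qquad r_x=\|\Psi_x\|^2,\qquad h(t)=\sup_{x,y}\|\widehat C_t(x,y)-C_t(x,y)\|_2 .$$
In particular $\|r_x-1\|_2\le h$ and $\bar u\le4+2h$.

**Step 1: the bound on $h$.** Write $\Psi(t)=X+Z$, where $X=U_{t,0}\psi$ and $Z=\int_0^tU_{t,s}\,dW(s)$. The field $Z$ is independent of $X$. Its $N$ components are i.i.d. centred Gaussian fields with variances at most $1$. By (4), the $(x,y)$ entry of $\widehat C_t-C_t$ equals
$$\big(U_{t,0}(\widehat C_0-C_0)U_{t,0}^\top\big)_{xy}+\langle X_x,Z_y\rangle+\langle Z_x,X_y\rangle+\big(\langle Z_x,Z_y\rangle-\mathbb E\langle Z_x,Z_y\rangle\big).$$
By (9), the first term has $L^2$ norm at most $e^{2\Theta-2mt}\varepsilon$. Each of the next two has second moment at most $\sup_x\mathbb E\|X_x\|^2/N\le(1+e^{2\Theta-2mt}\varepsilon)/N$. The last has variance at most $2/N$. Hence
$$h(t)\le K(e^{-2mt}\varepsilon+N^{-1/2}). \tag{13}$$

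**Step 2: the Gram matrix in terms of $u$.** We claim that
$$|Q_{xy}-C_{xy}|\le2\sqrt{u_x}+\sqrt{u_y}+|\widehat C_{xy}-C_{xy}|+|r_y-1|. \tag{14}$$
If $r_y\le4$, use $Q_{xy}-\widehat C_{xy}=\langle\Phi_x,D_y\rangle+\langle D_x,\Psi_y\rangle$. If $r_y>4$, the left side is at most $2<|r_y-1|$.

With $\delta_x=\lambda_x(Q_t)-\lambda_x(C_t)$, it follows that
$$\|Q_{xy}-C_{xy}\|_2\le3\sqrt{\bar u}+2h,\qquad\|\delta_x\|_2\le a(3\sqrt{\bar u}+2h). \tag{15}$$

**Step 3: dissipation.** The difference solves
$$dD_x=\Big[-(H(C_t)D)_x-\Big(\delta_x-\frac1{2N}\Big)\Phi_x\Big]dt-\Phi_x\langle\Phi_x,dW_x\rangle. \tag{16}$$
Since $\|\Phi_x\|=1$, we have $2\langle D_x,\Phi_x\rangle=u_x+1-r_x$. The drift of $u_x$ is therefore
$$2\langle D_x,(JD)_x\rangle-\big(\lambda_x(Q_t)+\lambda_x(C_t)\big)u_x+\delta_x(r_x-1)+\frac{1+\langle D_x,\Phi_x\rangle}N .$$
The first term is at most $((J-a)u)_x+2au_x$. Put $\alpha(t)=2m-\theta(t)-\theta(t\wedge T)$. By Proposition 7 and the definition of $\xi$,
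$$\frac d{dt}\mathbb Eu_x\le((J-a)\mathbb Eu)_x-\alpha(t)\,\mathbb Eu_x+\mathbb E\Big[\xi_xu_x+|\delta_x||r_x-1|+\frac{1+\sqrt{u_x}}N\Big].$$

Let $\sigma=m-\rho$, and fix $T$ with $\theta(T)\le\sigma$. Since $\sqrt{u_x}\le2+|r_x-1|$ and $\xi_x\le2a$, we have
$$\xi_xu_x\le\sqrt{u_x}\,\big(2\xi_x+2a|r_x-1|\big).$$
By (12), (15) and Young's inequality, the last expectation in the differential inequality is at most
$$K\sqrt{\bar u}\,(h+N^{-1/2})+Kh^2+1/N\le\sigma\bar u+K(h^2+1/N).$$

Apply (7), take the supremum over $x$, and apply Gronwall's inequality to $e^{\int_0^t\alpha}\bar u(t)$. Since $\int_s^t(\alpha-\sigma)\ge2\rho(t-s)-2\Theta$, we get
$$\bar u(t)\le Ke^{-2\rho t}\bar u(0)+K\int_0^te^{-2\rho(t-s)}\Big(h(s)^2+\frac1N\Big)ds\le K\Big(e^{-2\rho t}\varepsilon^2+\frac1N\Big).$$
The last step uses (13). The bound on $Q_t-C_t$ now follows from (15).

For the supremum over $[t,t+1]$, use (16). Its drift has mean-square norm at most $K(\bar u+h^2+1/N)$, and its martingale part has mean-square norm $1/N$ per unit time. Doob's inequality completes the proof. ∎

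Without (M), we still have $\lambda_x\ge-a$ and $U_{t,s}\le e^{2a(t-s)}p_{t-s}$. Steps 1–3, with $\alpha=-4a$ and no $\xi$ term, then give a finite-time bound for every $\kappa$:
$$\bar u(t)+\sup_{x,y}\mathbb E|Q_t(x,y)-C_t(x,y)|^2\le Ke^{Kt}(\varepsilon^2+1/N),\qquad K=K(d,\kappa). \tag{17}$$

## 4. Proof of Corollary 2

**(a)** Let $u_x=\mathbb E(\Psi_x-\Psi_x')^2$. Both fields have unit second moments, so
$$2\mathbb E[(\Psi_x-\Psi'_x)\Psi_x]=u_x=-2\mathbb E[(\Psi_x-\Psi'_x)\Psi'_x].$$
As in Step 3, Proposition 7 gives $\dot u\le(J-a)u-2(m-\theta)u$. By (7), $u_x(t)\le4e^{2\Theta-2mt}$.

Next take a stationary solution with bounded second-moment matrix $C$. Then $H=H(C)$ is a constant bounded symmetric operator. Duhamel's formula and Jensen's inequality give
$$C_{xx}\ge\int_0^\infty(e^{-2sH})_{xx}\,ds\ge\int_0^\infty e^{-2s\lambda_x(C)}\,ds .$$
So $\lambda_x(C)>0$, and (3) forces $C_{xx}=1$. Now apply the contraction to this solution and to the stationary solution with law $\gamma$.

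**(b)** Take $\varphi\sim\mu$ and $\psi\sim\gamma^{\otimes N}$ independent, and $C_0=C_*$. For each $t$, the pair $(\Phi(t),\Psi(t))$ is an exchangeable coupling of $\mu$ and $\gamma^{\otimes N}$. Apply Theorem 1 and let $t\to\infty$.

**(c)** We first show that
$$|S_tC-S_tC'|_\infty\le Ke^{-\rho t}|C-C'|_\infty\qquad(C,C'\in\mathcal C). \tag{18}$$
Let $g^1,\dots,g^N$ be i.i.d. with law $\mathcal N(0,C')$, and take $\varphi_x=\psi_x=g_x/\|g_x\|$. Inequality (14), applied to $\varphi$ and $g$, gives $\sup_{x,y}\|Q_0(x,y)-C'(x,y)\|_2\le KN^{-1/2}$. Apply Theorem 1 once with $C_0=C$ and once with $C_0=C'$. The triangle inequality and $N\to\infty$ give (18).

Return to the given $\varphi$. Theorem 1 with $\psi=\varphi$ gives
$$\sup_{x,y}\mathbb E|Q_t(x,y)-C_t(x,y)|^2\le K(e^{-2\rho t}\beta+1/N). \tag{19}$$
Let $\bar Q_t=\mathbb EQ_t\in\mathcal C$. Since $G$ is quadratic, $|\mathbb EG(Q_t)-G(\bar Q_t)|_\infty\le2a\sup_{x,y}\operatorname{Var}Q_t(x,y)$. By (10), (6) and (19), for $t\le T$,
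$$|\bar Q_{s+t}-S_t\bar Q_s|_\infty\le K_T(e^{-2\rho s}\beta+1/N).$$
Choose $T$ so that the factor in (18) is at most $\frac12$, and iterate. This gives
$$|\bar Q_t-C_t|_\infty\le K(e^{-ct}\beta+1/N). \tag{20}$$

It remains to pass from Gram matrices to marginals. We use a second-order expansion of a Gaussian mixture, as [JHL] do in equilibrium. Constants may now depend on $|B|$.

The law of $\Phi(t)$ is O(N)-invariant. So, given $Q_t|_B$, the $|B|\times k$ array in (c) has the law of $(Q_t|_B)^{1/2}\sqrt N\,O$, where $O$ is a $|B|\times k$ block of a Haar orthogonal matrix. (For $N<|B|$ the claim is trivial.) By Diaconis, Eaton and Lauritzen [DEL], $\sqrt N\,O$ is within total variation distance $K_{|B|}k/N$ of a standard Gaussian array. It therefore suffices to compare $\mathbb E\,\Pi(Q_t|_B)$ with $\Pi(C_t|_B)$, where
$$\Pi(\Sigma)=\int f\,d\mathcal N(0,\Sigma)^{\otimes k},\qquad|f|\le1.$$

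On $\{\Sigma\succeq\frac12e^{-2b}I\}$, the first and second derivatives of $\Pi$ are bounded by $K\sqrt k$ and $Kk$. This holds because the score is a sum of $k$ i.i.d. centred terms. For $\Sigma_0=C_t|_B$, which satisfies (5), and any $\Sigma\succeq0$, it follows that
$$|\Pi(\Sigma)-\Pi(\Sigma_0)-\Pi'(\Sigma_0)(\Sigma-\Sigma_0)|\le Kk\,|\Sigma-\Sigma_0|_{HS}^2 .$$
This is Taylor's formula if $|\Sigma-\Sigma_0|_{HS}\le\frac12e^{-2b}$. Otherwise it follows from $|\Pi|\le1$ and the bound on $\Pi'(\Sigma_0)$. Put $\Sigma=Q_t|_B$, take expectations, and use (19) and (20). ∎

## 5. Proof of Theorem 3

### 5.1 Part (a)

Choose a sequence $\ell\to\infty$ along which the torus equilibria $C_*^{(\ell)}(0,z)$ converge for every $z$, with limit $c_*(z)$. Then $\frac12+\sum_yJ_{0y}c_*(y)=a+m_\infty$.

Let $\Gamma$ be a random element of $\mathcal C$ on $\mathbb Z^d$ with translation-invariant law. We claim that, for $T\ge1$,
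$$\mathbb E|(S_T\Gamma)(x,x+z)-c_*(z)|^2\le K|z|_1^2\,T^{-1/(d+1)}. \tag{21}$$

The left side does not depend on $x$. Restrict $\Gamma$ to a cube of side $\ell$, and run the torus flow $C'$ from this restriction. By Lemma 5(b) and (c), the average over $x$ of $|C'_T(x,x+z)-C_*^{(\ell)}(0,z)|^2$ is at most the right side of (21). By Lemma 6, $C'_T(x,x+z)$ is within $2(K_0T)^j/j!$ of $(S_T\Gamma)(x,x+z)$, except for a fraction $O((j+|z|_1)/\ell)$ of the sites. Take expectations, let $\ell\to\infty$, and then let $j\to\infty$. This proves (21).

Apply (21) to $\Gamma=Q_{t-T}$ and to $\Gamma=C_{t-T}$, and use (11). Since $T$ is arbitrary,
$$\|Q_t(x,x+z)-c_*(z)\|_2+|C_t(x,x+z)-c_*(z)|\to0\quad\text{as }\min(t,N)\to\infty, \tag{22}$$
uniformly in $x$. Together with (17) for bounded $t$, this proves (a).

### 5.2 Part (b) for $\kappa\le\kappa_c$

For $\kappa<\kappa_c$, use Theorem 1. Let $\kappa=\kappa_c$, so that $m_\infty=0$. In this subsection $o(1)$ refers to $\min(t,N)\to\infty$, uniformly in $x$. By (22), $\|\lambda_x(Q_t)-a\|_2=o(1)$ and $\lambda_x(C_t)-a=o(1)$.

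Fix $\tau>0$ and put $Z=\int_{t-\tau}^tp_{t-s}\,dW(s)$. Then
$$\mathbb E\|Z_x\|^2=\int_0^\tau p_{2s}(0,0)\,ds=:1-\zeta_\tau .$$
Because $\kappa=\kappa_c$, we have $\zeta_\tau\to0$ as $\tau\to\infty$. Duhamel's formula for (1) gives
$$\Phi_x(t)=(p_\tau\Phi(t-\tau))_x+Z_x+o(1)\quad\text{in mean square}.$$
The first two terms are orthogonal in mean square, and $\|\Phi_x(t)\|=1$. Hence $\mathbb E\|\Phi_x(t)-Z_x\|^2=\zeta_\tau+o(1)$.

The same argument applies to $\Psi$, since $\mathbb E\|\Psi_x(t)\|^2=1$ for admissible data. Thus
$$\mathbb E\|\Phi_x(t)-\Psi_x(t)\|^2\le4\zeta_\tau+o(1).$$
Let $\tau\to\infty$, and use (17) for bounded $t$.

### 5.3 Part (b) for $\kappa>\kappa_c$

Let all $\psi^i_x$ be independent standard normal variables, and let $C_0=I$. Then $\mathbb E\Psi^1_0(t)=0$ for all $t$. For $\epsilon\in(0,1)$ put
$$g_x^i=\epsilon+\sqrt{1-\epsilon^2}\,\psi_x^i,\qquad\varphi_x=g_x/\|g_x\|.$$
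These data are translation invariant and jointly exchangeable. Their squared initial error is at most $K(\epsilon^2+1/N)$.

Let $\widetilde\Psi^i$ solve (2) from $g^i$. Its multiplier $\lambda(t)$ does not depend on $x$. Put
$$w(t)=\exp\Big(2\int_0^t(\lambda(s)-a)\,ds\Big),\qquad q(t)=p_{2t}(0,0).$$
Then $U_{t,s}=\sqrt{w(s)/w(t)}\,p_{t-s}$. The diagonal of (4) becomes the Volterra equation familiar from the spherical model (see [GL]):
$$w(t)=\epsilon^2+(1-\epsilon^2)q(t)+\int_0^tq(t-s)w(s)\,ds .$$
Since $\int_0^\infty q=\kappa_c/\kappa<1$, the function $w$ is bounded. Since $q(t)\to0$,
$$\limsup_{t\to\infty}w(t)\le\epsilon^2+\frac{\kappa_c}\kappa\limsup_{t\to\infty}w(t).$$
So $\limsup w\le\epsilon^2/M^2$, where $M=\sqrt{1-\kappa_c/\kappa}$.

Now $\mathbb E\widetilde\Psi_0^1(t)=\epsilon/\sqrt{w(t)}$, so this mean exceeds $M-\epsilon$ at some time $t_\epsilon$. Apply (17) to $\Phi$ and $\widetilde\Psi$, and use exchangeability. We get $\mathbb E\Phi_0^1(t_\epsilon)\ge M-2\epsilon$ for all $N\ge N(\epsilon)$. Letting $\epsilon=\epsilon_N\to0$ slowly enough gives the required admissible data. ∎

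## 6. Proof of Theorem 4

**(a)** Put $D=\Phi-\Phi'$ and $u_x=\|D_x\|^2$. Let $P_x,P_x'$ be the orthogonal projections onto $\Phi_x^\perp$ and $(\Phi_x')^\perp$. Since both spins lie on the sphere,
$$2\langle D_x,\Phi_x\rangle=u_x=-2\langle D_x,\Phi'_x\rangle,\qquad(P_x-P_x')D_x=-\tfrac12u_x(\Phi_x+\Phi'_x),$$
$$|P_x-P'_x|_{HS}^2=2\big(1-\langle\Phi_x,\Phi'_x\rangle^2\big)\le2u_x .$$
Itô's formula gives
$$du_x\le\Big[((J-a)u)_x-\Big(\lambda_x(Q)+\lambda_x(Q')-2a-\frac3N\Big)u_x\Big]dt-u_x\langle\Phi_x+\Phi_x',dW_x\rangle. \tag{23}$$
The martingale term has quadratic variation at most $4u_x^2\,dt/N$.

Let $v_x=\|u_x\|_2$. By (23), $\frac d{dt}v_x^2\le2v_x(Jv)_x+Kv_x^2$. Applying this to $(v_x^2+\epsilon)^{1/2}$ and letting $\epsilon\downarrow0$ gives $v(t)\le u(0)+\int_0^t(J+K)v(s)\,ds$. Therefore
$$v(t)\le e^{Kt}p_tu(0). \tag{24}$$

Fix $T$ with $e^{2\Theta-2mT}\le\frac12e^{-2\rho T}$. For $t\le T$, take expectations in (23) and use (12) for both solutions, with $\mathbb E[\xi_xu_x]\le\|\xi_x\|_2v_x$. This gives
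$$\frac d{dt}\mathbb Eu\le(J-a)\mathbb Eu-2(m-\theta)\mathbb Eu+K_TN^{-1/2}v .$$
By (7) and (24),
$$\mathbb Eu(T)\le\big(e^{2\Theta-2mT}+K'_TN^{-1/2}\big)p_Tu(0)\le e^{-2\rho T}p_Tu(0)$$
once $N\ge N_0$. This holds for all initial pairs. Iterate it by the Markov property, and use (24) on the last incomplete interval. This proves the estimate in (a).

Uniqueness of the invariant measure follows. Existence on $\mathbb Z^d$ is in [YZ, Section 5.1].

**(b)** Equip the product of spheres with its Riemannian distance. This lies between the Euclidean distance and $\pi/2$ times the Euclidean distance. Let $\nu_t$ be the law at time $t$ started from $\nu$. Summing (a) over $x$ gives
$$W_2(\nu_t,\nu'_t)\le Ke^{-\rho t}W_2(\nu,\nu'). \tag{25}$$
So the semigroup contracts Lipschitz constants by the factor $Ke^{-\rho t}$. Applying this to a nonconstant eigenfunction shows $\mathrm{gap}(L,N)\ge\rho$.

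The generator is $\frac12(\Delta+\nabla V\cdot\nabla)$. The Ricci curvature is nonnegative, and for a tangent vector $X$,
$$\operatorname{Hess}V(X,X)=2\sum_{x,y}J_{xy}X_x\cdot X_y-2\sum_x(JQ)_{xx}|X_x|^2\le4a|X|^2 .$$
So the Bakry–Émery curvature is at least $-4a$.

Write $\mu=\mu_{L,N}$. For a probability measure $\nu=f\mu$ with $f$ smooth and positive, let $I(\nu)=\int|\nabla f|^2/f\,d\mu$. We use three standard dimension-free facts [BGL, OV, V], the last of which is the HWI inequality:
$$I(\nu_t)\le e^{4at}I(\nu),\qquad W_2(\nu,\nu_T)\le\frac12\int_0^T\sqrt{I(\nu_t)}\,dt,$$
$$\mathrm{Ent}_\mu(f)\le W_2(\nu,\mu)\sqrt{I(\nu)}+2a\,W_2(\nu,\mu)^2 .$$
Choose $T$ so that the factor in (25) is at most $\frac12$. The triangle inequality then gives
$$W_2(\nu,\mu)\le2W_2(\nu,\nu_T)\le Te^{2aT}\sqrt{I(\nu)}.$$
The HWI inequality yields $\mathrm{Ent}_\mu(f)\le KI(\nu)$, which is the log-Sobolev inequality.

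**(c)** If $m_\infty>0$, part (b) with $m=m_\infty$ and $\rho\uparrow m_\infty$ gives
$$\liminf_{N\to\infty}\inf_L\mathrm{gap}(L,N)\ge m_\infty .$$
If $m_\infty=0$ this bound is trivial.

For the upper bound, fix $L<\infty$ and take $f=\sum_x\Phi_x^1$. Then $|\nabla f|^2\le L^d$, and O(N)-invariance gives $\operatorname{Var}_\mu f=\sum_{x,y}\mathbb E_\mu Q(x,y)$.

Apply Theorem 1 with $m=m_L$, $\psi=\varphi\sim\mu$ and $C_0=C_*$, and let $t\to\infty$. This gives $\mathbb E_\mu Q\to C_*$ as $N\to\infty$. So $\operatorname{Var}_\mu f\to L^d/(2m_L)$, and
$$\limsup_{N\to\infty}\mathrm{gap}(L,N)\le\limsup_{N\to\infty}\frac{\frac12\int|\nabla f|^2d\mu}{\operatorname{Var}_\mu f}\le m_L .$$
Since $m_L\downarrow m_\infty$, (c) follows. ∎
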